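\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Hom}{\mathrm{H}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Isometry-invariant geodesics on product manifolds]{On the drift of isometry-invariant geodesics\\ on product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Mazzucchelli: if a closed Riemannian manifold is homeomorphic to $M_1\times M_2$, where $\rank\Hom_1(M_1)\neq0$ and $\dim(M_2)\geq2$, then each of its isometries that is homotopic to the identity has infinitely many invariant geodesics. We tell the geodesics apart by the rate at which they escape to infinity in the universal cover. Neither Morse indices nor local homology are needed.
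\end{abstract}

\maketitle

\begin{quote}
\begin{footnotesize}
\tableofcontents
\end{footnotesize}
\end{quote}

\section{Introduction}

Let $I$ be an isometry of a closed Riemannian manifold $(M,g)$. A non-constant geodesic $\gamma:\R\to M$ is called \textbf{$I$-invariant} if $I\circ\gamma=\gamma(\cdot+\tau)$ for some $\tau>0$. Geodesics with the same image are counted only once. For $I=\id$ one recovers the notion of closed geodesic. The variational theory of invariant geodesics was founded by Grove \cite{Gro73,Gro74}. Later, Grove and Tanaka \cite{GT78,Tan82} carried over to this setting the iteration theory of Bott and Gromoll--Meyer, on which most multiplicity results are based.

The purpose of this paper is to give a simple proof of the following result.

\begin{thm}[Mazzucchelli \cite{Maz14}]\label{t:main}
Let $M_1$ and $M_2$ be closed manifolds such that $\rank\Hom_1(M_1)\neq0$ and $\dim(M_2)\geq2$, and let $(M,g)$ be a Riemannian manifold homeomorphic to $M_1\times M_2$. If an isometry $I$ of $(M,g)$ is homotopic to the identity, then there are infinitely many $I$-invariant geodesics.
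\end{thm}

It is easy to find infinitely many critical values of the relevant energy function. The difficulty is that they might all come from iterates of finitely many geodesics. In \cite{Maz14} this is excluded by means of Grove's theorem on non-closed invariant geodesics, the Grove--Tanaka theory of the index, nullity and local homology of iterates, and an extension of the homological vanishing theorem of Bangert and Klingenberg \cite{BK83}. We are not aware of another proof. The later theorems of Mazzucchelli \cite{Maz15} and Macarini--Mazzucchelli \cite{MM17} on manifolds with infinite abelian fundamental group overlap with Theorem~\ref{t:main}. When the group has rank one, they too rest on the Grove--Tanaka theory.

Our proof uses none of these tools. We attach to a geodesic its \emph{drift}, the asymptotic ratio between the distance covered by a lift to the universal cover and the length travelled. This number lies in $[0,1]$ and is not affected by iteration. Unless there are uncountably many invariant geodesics, a minimax produces a sequence of them whose drifts are smaller than $1$ and converge to $1$. Such a sequence contains infinitely many distinct geodesics. From the theory of invariant geodesics we only need the variational principle and the Palais--Smale condition.

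Several ingredients have earlier sources. Our minimax is built on the same family of curves, parametrized by $M_2$, as in \cite{Maz14}. The idea of comparing minimax levels with minimal levels along the powers of a homotopy class goes back to Bangert and Hingston \cite{BH84}, whose work on closed geodesics is the closest to ours in method. They conclude with a divisibility argument that does not seem to be available for invariant geodesics, see \cite[Section~1.1]{Maz15}; the drift takes its place here. Deducing multiplicity from a strict inequality that becomes an equality in the limit is also how a theorem of Ma\~n\'e \cite[Theorem~F]{Man96} is proved in \cite[Section~2.2]{CM24}. Our strict inequality is an instance of the Lusternik--Schnirelmann principle. Finally, our energy estimate is a version of Bangert's technique of pulling one loop at a time \cite{Ban80,BK83}. We replace the usual induction over simplexes by a single formula, in which time is divided according to a partition of unity, a device familiar from the theory of fibrations \cite{Dol63}.

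\subsection{Organization of the paper}
Section~\ref{s:preliminaries} recalls the variational setting and relates the drift of a critical point to its energy. Section~\ref{s:bangert} contains the construction of families of curves with almost minimal energy. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}.

\section{Preliminaries}\label{s:preliminaries}

From now on we work under the assumptions of Theorem~\ref{t:main}, and we identify $M$ with $M_1\times M_2$ as a topological space. The factors need not be smooth or orientable. We fix a continuous homotopy $I_t:M\to M$ from $I_0=\id$ to $I_1=I$. Since $I$ preserves every connected component of $M$, we may assume that $M_1$ and $M_2$ are connected. We denote by $r>0$ the injectivity radius of $(M,g)$.

\subsection{The variational setting}
Let $\Lambda$ be the space of $W^{1,2}$ paths $\zeta:[0,1]\to M$ with $\zeta(1)=I(\zeta(0))$. We extend each of them to $\R$ by the rule $\zeta(t+1)=I(\zeta(t))$. By \cite{Gro73}, $\Lambda$ is a complete Riemannian Hilbert manifold, and the energy
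\[
E:\Lambda\to\R,\qquad E(\zeta)=\int_0^1\|\dot\zeta(t)\|^2\,\diff t,
\]
is smooth and satisfies the Palais--Smale condition. A critical point $\gamma$ with $E(\gamma)>0$ is an $I$-invariant geodesic of speed $\sqrt{E(\gamma)}$. We shall use two standard principles.
\begin{itemize}
\item[(P1)] $E$ attains its minimum on every non-empty $C^0$-closed subset of $\Lambda$. This follows from the Arzel\`a--Ascoli theorem and the lower semicontinuity of the energy under uniform convergence.
\item[(P2)] Let $\Lambda'\subset\Lambda$ be open and closed, let $X$ be a compact space, and let $\F$ be a non-empty union of homotopy classes of continuous maps $X\to\Lambda'$. Then $\inf_{\Gamma\in\F}\max E\circ\Gamma$ is a critical value of $E|_{\Lambda'}$. This is the minimax principle, see \cite[Theorem~II.4.2]{Str08}.
\end{itemize}

\subsection{Stable length and drift}
Let $\widetilde M$ be the Riemannian universal cover of $M$. The \textbf{stable length} of an isometry $B$ of $\widetilde M$ is the classical invariant
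\[
\ell(B):=\lim_{n\to\infty}\tfrac1n\dist(x,B^nx).
\]
The limit exists by subadditivity and is independent of $x\in\widetilde M$. We have $\ell(B^m)=m\,\ell(B)$ for all integers $m\geq1$. By the triangle inequality, $\ell(B)\leq\dist(x,Bx)$ for all $x$, and $\ell(BB')\leq\ell(B)+\ell(B')$ whenever $B$ and $B'$ commute.

Since $\rank\Hom_1(M_1)\neq0$, there is a $1$-periodic continuous curve $\sigma:\R\to M_1$ such that $\sigma|_{[0,1]}$ is non-zero in $\Hom_1(M_1;\R)$. We set
\[
\sigma_q(t):=(\sigma(t),q)\in M,\qquad\forall q\in M_2,\ t\in\R.
\]
Fix a point $q_0\in M_2$ and a lift $\widetilde\sigma:\R\to\widetilde M$ of $\sigma_{q_0}$. Let $x_0:=\widetilde\sigma(0)$, and let $A$ be the deck transformation such that $\widetilde\sigma(t+1)=A\widetilde\sigma(t)$. By de Rham's theorem, $M$ has a closed $1$-form $\omega$ whose cohomology class takes the value $1$ on $\sigma_{q_0}|_{[0,1]}$. Integrating its pull-back along a shortest geodesic from $x_0$ to $A^nx_0$, we find $n\leq\|\omega\|_\infty\dist(x_0,A^nx_0)$. Hence
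\begin{equation}\label{e:positive}
\ell(A)>0.
\end{equation}

Let $\widetilde I_t:\widetilde M\to\widetilde M$ be the lift of the homotopy $I_t$ with $\widetilde I_0=\id$. The map $\widetilde I:=\widetilde I_1$ is a lift of $I$, and thus an isometry. It commutes with $A$, because $A\widetilde I_t$ and $\widetilde I_tA$ lift the same homotopy and agree at $t=0$. Writing $A^m=(\widetilde IA^m)\widetilde I^{-1}$, we obtain
\begin{equation}\label{e:lower}
\ell_m:=\ell(\widetilde IA^m)\geq m\,\ell(A)-\ell(\widetilde I^{-1}),\qquad\forall m\geq1.
\end{equation}
We shall look for critical points in the sets
\[
\Lambda_m:=\big\{\zeta\in\Lambda\ \big|\ \widetilde\zeta(1)=\widetilde IA^m\widetilde\zeta(0)\text{ for some lift }\widetilde\zeta\text{ of }\zeta\big\}.
\]
Each $\Lambda_m$ is open and closed in $\Lambda$ for the $C^0$ topology. Indeed, let $\zeta\in\Lambda_m$, with $\widetilde\zeta$ as above, and let $\eta\in\Lambda$ be at uniform distance less than $r$ from $\zeta$. Then $\eta$ has a lift $\widetilde\eta$ at uniform distance less than $r$ from $\widetilde\zeta$. The points $\widetilde\eta(1)$ and $\widetilde IA^m\widetilde\eta(0)$ both project to $\eta(1)$ and lie at distance less than $r$ from $\widetilde\zeta(1)$. Hence they coincide, and $\eta\in\Lambda_m$.

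We define the \textbf{drift} of a non-constant geodesic $\gamma:\R\to M$ as
\[
\delta(\gamma):=\limsup_{t\to+\infty}\frac{\dist(\widetilde\gamma(0),\widetilde\gamma(t))}{t\,\|\dot\gamma\|},
\]
where $\widetilde\gamma$ is any lift of $\gamma$. It does not change under orientation-preserving affine reparametrizations. Geodesics with the same image are affine reparametrizations of one another, since otherwise they would be nowhere tangent and would meet in a countable set. Therefore \emph{the geodesics with a given image have at most two drifts}, one for each orientation.

\begin{lem}\label{l:drift}
For every $m\geq1$ the following hold.
\begin{itemize}
\item[(i)] $E(\zeta)\geq\ell_m^2$ for all $\zeta\in\Lambda_m$.
\item[(ii)] If $\gamma\in\Lambda_m$ is a critical point with $E(\gamma)>0$, then $\delta(\gamma)=\ell_m/\sqrt{E(\gamma)}$.
\end{itemize}
\end{lem}

\begin{proof}
Set $B:=\widetilde IA^m$. A suitable lift of $\zeta|_{[0,1]}$ joins a point $x$ to $Bx$ and has length at most $\sqrt{E(\zeta)}$. Thus $\sqrt{E(\zeta)}\geq\dist(x,Bx)\geq\ell_m$, which is~(i).

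For (ii), choose a lift such that $\widetilde\gamma(1)=B\widetilde\gamma(0)$. The curves $\widetilde\gamma(\cdot+1)$ and $B\circ\widetilde\gamma$ are lifts of $I\circ\gamma$ that agree at time $0$, so they are equal. Hence $\widetilde\gamma(n)=B^n\widetilde\gamma(0)$ for all integers $n$. As $\widetilde\gamma$ has constant speed $\sqrt{E(\gamma)}$, it follows that $\frac1t\dist(\widetilde\gamma(0),\widetilde\gamma(t))\to\ell_m$ as $t\to+\infty$, and we obtain~(ii).
\end{proof}

\section{A Bangert lemma via partitions of unity}\label{s:bangert}

The lower bound of Lemma~\ref{l:drift}(i) is asymptotically attained by a whole family of curves parametrized by $M_2$. To see this, we make each curve $\sigma_q|_{[0,m]}$ follow one almost optimal loop $\beta$, except during a set of times whose measure is bounded independently of $m$.

\begin{lem}\label{l:bangert}
For every $v>\ell(A)$ there exists $C>0$ with the following property. For each $m\geq1$ there is a continuous map $\Gamma:M_2\to\Lambda_m$ such that
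\[
\Gamma(q)(0)=\sigma_q(0),\qquad E(\Gamma(q))\leq(m+1)^2v^2+(m+1)C,\qquad\forall q\in M_2.
\]
\end{lem}

\begin{proof}
We first make some choices that do not depend on $m$. Take an integer $n\geq1$ with $\dist(x_0,A^nx_0)\leq nv$. A shortest geodesic from $x_0$ to $A^nx_0$, parametrized on $[0,n]$, projects to a $v$-Lipschitz loop $\beta:\R/n\Z\to M$. This loop is homotopic to $\sigma_{q_0}:\R/n\Z\to M$. Let $\lambda_1,\dots,\lambda_k$ be a continuous partition of unity on $M_2$ such that the support $K_j$ of each $\lambda_j$ lies in a coordinate ball. There are continuous maps
\[
H_j:K_j\times[0,1]\times\R/n\Z\to M,\qquad H_j(q,0,t)=\sigma_q(t),\quad H_j(q,1,t)=\beta(t).
\]
They are obtained by sliding $q$ radially to the center of the ball, then along a fixed path to $q_0$, and finally deforming $\sigma_{q_0}$ to $\beta$.

Given $m\geq1$ and $q\in M_2$, we divide $[0,m]$ at the times
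\[
T_j(q):=m\big(\lambda_1(q)+\dots+\lambda_j(q)\big),\qquad j=0,\dots,k,
\]
so that $T_0=0$ and $T_k=m$. We set $\phi_q(t):=\min\{1,|t-T_0(q)|,\dots,|t-T_k(q)|\}$, and we define $u_q:[0,m+1]\to M$ by
\begin{equation}\label{e:family}
u_q(t):=
\begin{cases}
H_j(q,\phi_q(t),t) & \text{if }q\in K_j\text{ and }t\in[T_{j-1}(q),T_j(q)],\\[3pt]
I_{t-m}(\sigma_q(0)) & \text{if }t\in[m,m+1].
\end{cases}
\end{equation}
The conditions in~\eqref{e:family} describe $k+1$ closed subsets of $M_2\times[0,m+1]$. They cover this space, because $T_{j-1}(q)<T_j(q)$ implies $q\in K_j$. Where two of them meet, $t$ is one of the times $T_j(q)$, and both formulas give $\sigma_q(t)$. Thus $u_q(t)$ is well defined and continuous in $(q,t)$. It has three further properties.
\begin{itemize}
\item[(a)] $u_q(t)=\beta(t)$ whenever $t$ is at distance more than $1$ from all the $T_j(q)$.
\item[(b)] $u_q|_{[0,m]}$ is homotopic to $\sigma_q|_{[0,m]}$ with fixed endpoints. A homotopy is obtained by replacing $\phi_q$ with $s\phi_q$, for $s\in[0,1]$.
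\item[(c)] The curves $u_q$ have a modulus of continuity independent of $q$ and $m$. Indeed, each of them consists of at most $k+1$ pieces, $\phi_q$ is $1$-Lipschitz, and the maps $H_j$ and $(t,x)\mapsto I_t(x)$ are uniformly continuous on their compact domains.
\end{itemize}

It remains to make these curves $W^{1,2}$. By (c), there is an integer $N\geq1$, independent of $q$ and $m$, such that $\dist(u_q(t),u_q(t'))<r$ whenever $|t-t'|\leq1/N$. Let $w_q:[0,m+1]\to M$ be obtained from $u_q$ by replacing each arc $u_q|_{[i/N,(i+1)/N]}$ with the unique shortest geodesic between its endpoints. The old and the new arc lie in the open ball of radius $r$ around $u_q(i/N)$, which is contractible. Hence $w_q$ is homotopic to $u_q$ with fixed endpoints. We set
\[
\Gamma(q)(t):=w_q((m+1)t),\qquad t\in[0,1].
\]
This path joins $\sigma_q(0)$ to $I(\sigma_q(0))$. Since geodesics shorter than $r$ depend smoothly on their endpoints, $\Gamma$ is a continuous map into $\Lambda$. By (b), the lift of $u_{q_0}$ starting at $x_0$ reaches $A^mx_0$ at time $m$, and therefore ends at $\widetilde IA^mx_0$. So $\Gamma(q_0)\in\Lambda_m$, and the connectedness of $M_2$ gives $\Gamma(M_2)\subset\Lambda_m$.

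The speed of $w_q$ never exceeds $Nr$. By (a), it is at most $v$ at the times whose distance from all the $T_j(q)$ is more than $2$. The remaining times form a set of measure at most $4(k+1)$. Thus
\[
E(\Gamma(q))=(m+1)\int_0^{m+1}\|\dot w_q(t)\|^2\,\diff t\leq(m+1)\big((m+1)v^2+4(k+1)N^2r^2\big),
\]
and we take $C:=4(k+1)N^2r^2$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We may assume that there are at most countably many $I$-invariant geodesics. We first find a compact set $Y\subset M$ that all of them avoid, but that the families of Lemma~\ref{l:bangert} cannot be pulled away from. This forces the minimax geodesics to have drift less than $1$, while Lemma~\ref{l:bangert} forces their drifts to tend to $1$.

Let $d:=\dim(M_2)$, and let $\kappa:M_2\to S^d$ be the map that collapses the complement of an open coordinate ball to a point. It induces an isomorphism $\Hom_d(M_2;\Z_2)\to\Hom_d(S^d;\Z_2)$, so it is not null-homotopic. Choose a smooth map $f:M\to S^d$ homotopic to $(p,q)\mapsto\kappa(q)$. Since $d\geq2$, the image under $f$ of any geodesic has measure zero. Hence there is $y\in S^d$ such that the compact set
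\[
Y:=f^{-1}(y)
\]
meets no $I$-invariant geodesic.

By \eqref{e:positive} and \eqref{e:lower}, we have $\ell_m>0$ for all large $m$, and we only consider such $m$. Let $\F_m$ be the set of continuous maps $\Gamma:M_2\to\Lambda_m$ such that $q\mapsto f(\Gamma(q)(0))$ is homotopic to $\kappa$. It is a union of homotopy classes, and it contains the maps provided by Lemma~\ref{l:bangert}. We set
\[
c_m:=\inf_{\Gamma\in\F_m}\ \max_{q\in M_2}\sqrt{E(\Gamma(q))}.
\]
By (P2), there is a critical point $\gamma_m\in\Lambda_m$ with $E(\gamma_m)=c_m^2$. Since $v>\ell(A)$ is arbitrary in Lemma~\ref{l:bangert}, we have
\begin{equation}\label{e:upper}
\limsup_{m\to\infty}\frac{c_m}{m}\leq\ell(A).
\end{equation}

We claim that
\begin{equation}\label{e:strict}
c_m>\ell_m.
\end{equation}
A map into $S^d$ that omits $y$ is null-homotopic. Therefore the image of every $\Gamma\in\F_m$ intersects the $C^0$-closed set $\{\zeta\in\Lambda_m\ |\ \zeta(0)\in Y\}$. By (P1), the energy has a minimizer $\zeta$ on this set, and $E(\zeta)\leq c_m^2$. Suppose that $c_m\leq\ell_m$. Then Lemma~\ref{l:drift}(i) shows that $E(\zeta)=\ell_m^2>0$ and that $\zeta$ minimizes $E$ on the whole open set $\Lambda_m$. So $\zeta$ is an $I$-invariant geodesic through a point of $Y$. This contradiction proves~\eqref{e:strict}.

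In particular $\gamma_m$ is an $I$-invariant geodesic. By Lemma~\ref{l:drift}(ii), \eqref{e:lower} and \eqref{e:strict}, its drift satisfies
\[
\frac{m\,\ell(A)-\ell(\widetilde I^{-1})}{c_m}\ \leq\ \frac{\ell_m}{c_m}\ =\ \delta(\gamma_m)\ <\ 1.
\]
Together with \eqref{e:positive} and \eqref{e:upper}, this gives $\delta(\gamma_m)\to1$. A sequence of numbers smaller than $1$ that converges to $1$ takes infinitely many values. Since the geodesics with a given image have at most two drifts, the $I$-invariant geodesics $\gamma_m$ have infinitely many distinct images.\hfill\qed

\begin{rem}
The assumption on $\Hom_1(M_1)$ was used only to obtain~\eqref{e:positive}. Moreover, it is enough that the closed manifold $M$ be homotopy equivalent to $M_1\times M_2$: one composes the curves $\sigma_q$ with a homotopy equivalence $M_1\times M_2\to M$, and uses its homotopy inverse in the definition of $f$.
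\end{rem}

\end{document}
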